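\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\nat}{\mathbb N}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Plurisubharmonic envelopes and Jensen measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded Borel function $\vp$ on a bounded hyperconvex domain in $\C^n$, let $v_\vp(x)$ be the
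infimum of $\int\vp\,d\mu$ over the Jensen measures $\mu$ for $x$, and let $S_\vp$ be the supremum of the
plurisubharmonic minorants of $\vp$. If $n=1$, then $v_\vp=S_\vp=\min(\vp,S_\vp^\ast)$, by theorems of
Cole--Ransford and Hansen--Netuka. We show that, for $n\ge 2$, these theorems hold in codimension one
and fail in codimension two. Quasi-everywhere on every closed complex hypersurface, $v_\vp$ and $S_\vp$ agree
with the envelope of $\min(\vp,S_\vp^\ast)$ formed within the hypersurface. On a Cantor set in $\C^2$, however,
$-v_\vp$ can be the indicator of any analytic set, and $-S_\vp$ at the same time the indicator of any larger
$\mathbf\Pi^1_2$-set. It follows that ZFC does not decide whether pluripolar hulls and extremal functions of
$G_\delta$-sets are universally measurable, and that plurithinness admits no Wiener test by capacities.
\end{abstract}

\section{Introduction}

This paper starts from a duality theorem of B.J.\,Cole and T.J.\,Ransford \cite{CR} and from the answer which
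W.\,Hansen and I.\,Netuka \cite{HN} gave to a measurability question about it. Both concern linear potential theory.
We ask what remains of them in several complex variables, where Jensen measures have their main applications.

Let $\Omega$ be a bounded domain in $\C^n$, and let $\PSH(\Omega)$ be the set of plurisubharmonic (psh) functions
$u\not\equiv-\infty$ on $\Omega$. A probability measure $\mu$ with compact support in $\Omega$ is a
\emph{Jensen measure for $x\in\Omega$} if $u(x)\le\int u\,d\mu$ for all $u\in\PSH(\Omega)$.
For a bounded function $\vp$ on $\Omega$ (Borel measurable in the second formula) we put
\[
 S_\vp:=\sup\{u\in\PSH(\Omega)\colon u\le\vp\},\qquad
 v_\vp(x):=\inf\Bigl\{\int\vp\,d\mu\colon \mu\mbox{ Jensen for }x\Bigr\}.
\]
Clearly, $S_\vp\le v_\vp$. Let $S_\vp^\ast$ be the upper semicontinuous regularization of $S_\vp$.
For $n=1$, the results of \cite{CR,HN} state that
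\begin{equation}\label{plane}
 v_\vp=S_\vp=\vp\wedge S_\vp^\ast\quad\mbox{at every point of }\Omega .
\end{equation}

For $n\ge2$, duality at every point is known for semicontinuous functions, by the theorems of Edwards \cite{Ed} and
Poletsky \cite{Po} (see \cite{GPP,NW} for variants). For $\vp=-1_E$ with a Borel set $E$, Edigarian and Sigurdsson
\cite[Theorem 3.1]{ES} obtained $v_\vp\le S_\vp^\ast$, and hence duality outside a pluripolar set.
This leaves aside the set $\{S_\vp<S_\vp^\ast\}$, which is the very subject of (\ref{plane}) and may contain
whole hypersurfaces. In the plane, it is handled by the following fact: if $P$ is polar and $x\notin P$, then some
subharmonic function is $-\infty$ on $P$ and finite at $x$. A circle in a complex line and its center show that
this is false for psh functions in $\C^2$.

We shall see that the role of the points in the plane is taken over by hypersurfaces. If $\Omega$ is hyperconvex and
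$H$ is any irreducible closed complex hypersurface in $\Omega$, then
\begin{equation}\label{main}
 v_\vp=S_\vp=\sup\{h\in\PSH(H)\colon h\le\vp\wedge S_\vp^\ast\}\quad\mbox{quasi-everywhere on }H,
\end{equation}
that is, outside a set which is pluripolar \emph{within} $H$ (Theorem \ref{duality}).
For $n=1$, where $H$ is a point, this would be (\ref{plane}).

In codimension two, nothing of the kind is true. There is a Cantor set $C$ in a complex line in $\C^2$ such that,
for all sets $A\subset B\subset C$, $A$ analytic and $B$ of class $\mathbf\Pi^1_2$, there is a pluripolar
$G_\delta$-set $E$ for which $\vp:=-1_E$ satisfies
\begin{equation}\label{main2}
 v_\vp=-1_A\quad\mbox{and}\quad S_\vp=-1_B\qquad\mbox{on }C
\end{equation}
(Theorem \ref{universal} and Corollary \ref{failure}). So duality fails, and the question answered in \cite{HN}
has a negative answer for every $n\ge2$. Even the universal measurability of $S_\vp$ is independent of ZFC
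(Corollary \ref{zfc}), and there is no Wiener test for plurithinness (Corollary \ref{wiener}).

The tools for (\ref{main}) are versions of the theorems of Josefson and of Bedford and Taylor in which exceptional sets
are small as seen from $H$, and an extension theorem with a discontinuous majorant (Section 2).
They are applied to Jensen measures in Section~3, where the passage from semicontinuous to Borel functions follows
the pattern of \cite{HN,ES}. Section~4 contains the proof of (\ref{main2}) and can be read independently.

\section{Restriction of envelopes to hypersurfaces}

In this section and the next, $n\ge2$ and $\Omega$ is hyperconvex: there is a continuous psh function $\rho<0$
on $\Omega$ such that the sets $\{\rho\le-\delta\}$, $\delta>0$, are compact. We fix an irreducible closed complex
hypersurface $H$ in $\Omega$, possibly singular. Its regular part $H_0$ is a connected manifold.
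Let $\lambda_H$ be the volume on $H_0$, and let $\nu$ be a probability measure equivalent to $\lambda_H$.
A set $P\subset H$ is \emph{$H$-polar} if $P\cap H_0$ is pluripolar in the manifold $H_0$, and
\emph{q.e.\ on $H$} means outside an $H$-polar set.

We write $\MA(u):=(dd^cu)^n$ and $\U:=\{u\in\PSH(\Omega)\colon -1\le u\le0\}$.
The following standard facts will be used freely (see \cite{BT,De,Kl}).
The regularized supremum of a locally upper bounded family of psh functions is psh and differs from the supremum
on a pluripolar set only. For every pluripolar set $N\subset\C^m$, some function in $\PSH(\C^m)$ is $-\infty$ on $N$
(Josefson's theorem). A pluripolar set $N\Subset\Omega$ has open neighborhoods $U$ for which
$\sup_{u\in\U}\int_U\MA(u)$ is arbitrarily small. If $L\subset\Omega$ is compact, then $\MA(S^\ast_{-1_L})$ is
supported by $L$. Psh functions are locally integrable with respect to $\MA(u)$ if $u$ is psh and bounded.

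Let $\PSH(H)$ be the set of upper semicontinuous functions $h\colon H\to[-\infty,\infty)$, $h\not\equiv-\infty$ on $H_0$,
which are subharmonic or identically $-\infty$ along every holomorphic disc in $H$.
Since $\Omega$ is Stein, every upper bounded $h\in\PSH(H)$ is the restriction of a function in $\PSH(\Omega)$
(\cite[Theorem 5.3.1]{FN} and \cite[Theorem A]{CGZ}).

Finally, we recall Xing's inequality \cite[Lemma 1]{Xi}. Let $a,b$ be bounded psh functions on a bounded open set $D$ with
\begin{equation}\label{bdry}
 \liminf\nolimits_{x\to\partial D}\,(a-b)(x)\ge0,
\end{equation}
and let $w_1,\dots,w_n$ be psh on $D$ with values in $[0,1]$. Then
\begin{multline}\label{xing}
 \frac1{(n!)^2}\int_{\{a<b\}}(b-a)^n\,dd^cw_1\wedge\dots\wedge dd^cw_n+\int_{\{a<b\}}(1-w_1)\MA(b)\\
 \le\int_{\{a<b\}}(1-w_1)\MA(a).
\end{multline}

Let $\mathcal I$ be the set of holomorphic functions $f\not\equiv0$ on $\Omega$ which vanish on $H$.
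By Cartan's theorem A, their common zero set is $H$. For $f\in\mathcal I$, let $m_f:=1+\bigl|\log|f|\bigr|$.

\begin{lemma}\label{weighted}
Let $f\in\mathcal I$, and let $D\Subset\Omega$ be open. There is $c>0$ such that, for all bounded psh functions $a,b$ on $D$
satisfying {\rm(\ref{bdry})},
\begin{equation}\label{w1}
 \int_{\{a<b\}}m_f\MA(b)\le c\int_{\{a<b\}}m_f\MA(a)
\end{equation}
and, if $b$ is continuous,
\begin{equation}\label{w2}
 \int_{\{a<b\}}(b-a)^n\,d\lambda_H\le c\int_{\{a<b\}}m_f\MA(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=\log|f|-\sup_D\log|f|-1$. Then $-g$ and $m_f$ are comparable on $D$.
In (\ref{xing}) we take $w_1:=1+(g\vee(-k))/k$ and, for $w_2,\dots,w_n$, a small multiple of $\|x\|^2$.
We multiply by $k$ and let $k\to\infty$. Since $k(1-w_1)\uparrow-g$, we get (\ref{w1}).
The measures $dd^c(g\vee(-k))\wedge(dd^c\|x\|^2)^{n-1}$ converge weakly to $dd^cg\wedge(dd^c\|x\|^2)^{n-1}$,
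which dominates a positive multiple of $\lambda_H$, by the Poincar\'e--Lelong formula.
If $b$ is continuous, then $(b-a)^+$ is lower semicontinuous, and (\ref{w2}) follows.
\end{proof}

We measure the size of a set $A\subset\Omega$, as seen from $H$, by
\[
 \gamma(A):=\inf\Bigl\{-\int\psi\,d\nu\colon\psi\in\PSH(\Omega),\ \psi\le-1_A\Bigr\}.
\]
Adding such functions $\psi$, we see that $\gamma$ is countably subadditive and that, if $\gamma(A)=0$,
there is a $\nu$-integrable $\psi\in\PSH(\Omega)$ with $\psi\le0$ on $\Omega$ and $\psi=-\infty$ on $A$.
Note that $\gamma(H)=1$, although $H$ is pluripolar.

\begin{lemma}\label{small}
Let $f\in\mathcal I$, and let $U_j$ be open subsets of a compact set $K\subset\Omega$ such that
$\kappa_j:=\sup_{u\in\U}\int_{U_j}m_f\MA(u)\to0$. Then $\gamma(U_j)\to0$.
\end{lemma}

\begin{proof}
We choose $M>0$ with $M\rho\le-1$ on $K$, fix $0<\ve<1$, and put $D:=\{M\rho<-\ve\}$.
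Let $L\subset U_j$ be compact and $a:=S^\ast_{-1_L}\in\U$. Since $a\ge M\rho$, we have $\{a<-\ve\}\subset D$,
and (\ref{bdry}) holds with $b:=-\ve$. By (\ref{w2}),
\[
 \lambda_H(\{a<-2\ve\})\le c\,\ve^{-n}\kappa_j,
\]
where $c$ does not depend on $j$ or $L$. Let $L$ run through an increasing sequence of compact sets whose interiors
exhaust $U_j$. Then $a$ decreases to a function $\psi_j\in\U$ which is $-1$ on $U_j$ and satisfies the same estimate.
Hence $\nu(\{\psi_j<-2\ve\})\to0$, and $\limsup_j\gamma(U_j)\le2\ve$.
\end{proof}

We can now prove the substitute for the property of polar sets mentioned in the Introduction.

\begin{proposition}\label{null}
If $N\subset\Omega$ is pluripolar and $N\cap H$ is $H$-polar, then $\gamma(N)=0$.
\end{proposition}

\begin{proof}
The set $\Omega\setminus H$ is covered by countably many open balls $W\Subset\Omega$, on each of which some $m_f$,
$f\in\mathcal I$, is bounded. For such a ball, $N\cap W$ has open neighborhoods $U_j\subset W$ with $\kappa_j\to0$.
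So $\gamma(N\setminus H)=0$, by Lemma \ref{small}.

Let $\pi\colon\C^n\to\C^{n-1}$ be a linear map such that $\pi|_{H_0}$ has rank $n-1$ at some point. Then $\pi|_H$ is locally
biholomorphic outside a countable union of complex manifolds of dimension at most $n-2$, and the image of this union is
pluripolar in $\C^{n-1}$. Hence $\pi(N\cap H)$ is pluripolar. Let $w\in\PSH(\C^{n-1})$ be $-\infty$ on this set and negative
on $\pi(\Omega)$. Since $w\circ\pi$ is finite $\nu$-a.e., the functions $(w\circ\pi/j)\vee(-1)$ show that $\gamma(N\cap H)=0$.
\end{proof}

\begin{proposition}\label{quasi}
Let $v\in\PSH(\Omega)$ be bounded and $\ve>0$. There is an open set $U\subset\Omega$ such that $\gamma(U)<\ve$ and
$v|_{\Omega\setminus U}$ is continuous.
\end{proposition}

\begin{proof}
We may assume that $-2\le v\le-1$. By subadditivity, it suffices to obtain continuity on $L\setminus U$ for a given compact
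set $L\subset\Omega$. Let $M\rho\le-2$ on $L$, $D:=\{M\rho<-1/2\}$, and $K:=\{M\rho\le-1\}$.
Convolution yields continuous psh functions $v_j$ on $D$ with $-1\ge v_j\downarrow v$.
The functions $a_j:=v_j\vee M\rho$ decrease to $a:=v\vee M\rho$. Moreover, $a_j=a$ on $D\setminus K$ and $a=v$ on $L$.

Let $\eta>0$ and $f\in\mathcal I$. The sets $U_j(\eta):=\{a<a_j-2\eta\}$ are open.
For $u\in\U$, the function $b:=a_j-\eta+\eta u$ satisfies (\ref{bdry}), $\MA(b)\ge\eta^n\MA(u)$, and
\[
 U_j(\eta)\subset\{a<b\}\subset\{a<a_j-\eta\}\subset K .
\]
Therefore, by (\ref{w1}),
\[
 \eta^n\int_{U_j(\eta)}m_f\MA(u)\le c\int_{\{a<a_j-\eta\}}m_f\MA(a).
\]
The right side does not depend on $u$ and tends to $0$, since $\int_Km_f\MA(a)<\infty$.
By Lemma \ref{small}, $\gamma(U_j(\eta))\to0$. For $k\ge1$, we choose $j_k$ with $\gamma(U_{j_k}(1/k))<2^{-k}\ve$,
and we let $U$ be the union of these sets. Then $a_{j_k}\to v$ uniformly on $L\setminus U$.
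\end{proof}

This allows us to extend functions from $H$ below a majorant which need not be continuous.

\begin{proposition}\label{extension}
Let $v\in\PSH(\Omega)$ be bounded, and let $h\in\PSH(H)$, $h\le v$ on $H$. Then there are functions $u\in\PSH(\Omega)$
such that $u\le v$ on $\Omega$, $u\le h$ on $H$, and $\int(h-u)\,d\nu$ is as small as we please.
\end{proposition}

\begin{proof}
We may assume that $-1\le v\le0$ and $h\in\PSH(\Omega)$. Let $\ve>0$ be small, let $U$ be as in Proposition \ref{quasi},
and let $\psi\in\PSH(\Omega)$ satisfy $\psi\le-1_U$ and $\int\psi\,d\nu>-\ve$.
Since $h-v$ is upper semicontinuous on $\Omega\setminus U$, the set
\[
 W:=\{h<1\}\cap\bigl(U\cup\{h<v+\ve\}\bigr)
\]
is open. It contains $H$, and
\[
 h':=h+2\psi-2\ve\le v-\ve\quad\mbox{on }W.
\]
Let $V\ne\Omega$ be an open neighborhood of $H$ with $\ov V\cap\Omega\subset W$. We claim that there is $\chi\in\PSH(\Omega)$ with
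\begin{equation}\label{chi}
 \chi\le0\mbox{ on }\Omega,\qquad\chi=-\infty\mbox{ on }H,\qquad\chi\ge-\ve\mbox{ on }\Omega\setminus V .
\end{equation}
Indeed, let $g:=\log\sum_k|f_k|^2$, where the functions $f_k\in\mathcal I$ have no common zero outside $H$ and the series
converges locally uniformly. For $j\ge1$, let $\delta_j:=2^{-j-1}\ve$ and $D_j:=\{\rho<-\delta_j/2\}$.
For small $\eta_j>0$, the function $g_j:=\eta_j(g-\sup_{D_j}g)-\delta_j$ is at least $-2\delta_j$ on $D_j\setminus V$.
Let $\chi_j:=\rho\vee g_j$ on $D_j$ and $\chi_j:=\rho$ elsewhere. Then $\chi_j$ is psh, since $g_j<\rho$ near $\partial D_j$.
Further, $\chi_j<0$, $\chi_j=\rho$ on $H$, and $\chi_j\ge-2\delta_j$ on $\Omega\setminus V$.
So $\chi:=\sum_j\chi_j$ satisfies (\ref{chi}).

Since $h'\le v+\chi$ on $W\setminus V$, we obtain a psh function $u\le v$ by setting $u:=h'\vee(v+\chi)$ on $W$ and
$u:=v+\chi$ on $\Omega\setminus\ov V$. On $H$ we have $u=h'$, whence $\int(h-u)\,d\nu<4\ve$.
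\end{proof}

For a bounded function $\vp$ on $\Omega$, let $\tilde S_\vp$ be the upper semicontinuous regularization of the
\emph{restriction} $S_\vp|_{H_0}$. It is psh on $H_0$, $\tilde S_\vp\le S_\vp^\ast$, and $\tilde S_\vp=S_\vp$ q.e.\ on $H$.

\begin{theorem}\label{restriction}
For every bounded function $\vp$ on $\Omega$,
\begin{equation}\label{restr}
 S_\vp\le\sup\{h\in\PSH(H)\colon h\le\vp\wedge S_\vp^\ast\mbox{ on }H\}\le\tilde S_\vp\quad\mbox{on }H_0 .
\end{equation}
In particular, the three functions coincide q.e.\ on $H$.
\end{theorem}

\begin{proof}
We may assume that $-1\le\vp\le0$. The first inequality is clear. Let $h\in\PSH(H)$, $h\le\vp\wedge S_\vp^\ast$, and $\ve>0$.
Proposition \ref{extension} yields $u\in\PSH(\Omega)$ with $u\le S_\vp^\ast$, $u\le h$ on $H$, and $\int(h-u)\,d\nu<\ve$.
Let $N:=\{S_\vp<S_\vp^\ast\}\setminus H$. By Proposition \ref{null}, there is a psh function $\psi\le-1_N$ with
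$\int\psi\,d\nu>-\ve$.

We have $u\le h\le\vp$ on $H$, $u+\psi\le-1\le\vp$ on $N$, and $u\le S_\vp^\ast=S_\vp\le\vp$ elsewhere.
Thus $u+\psi\le S_\vp$, and $\int(h-\tilde S_\vp)^+\,d\nu<2\ve$. Hence $h\le\tilde S_\vp$ almost everywhere on $H_0$.
Both functions being psh, this holds everywhere on $H_0$.
\end{proof}

\begin{corollary}\label{decreasing}
If bounded functions $\vp_j$ decrease to a bounded function $\vp$, then $S^\ast_{\vp_j}\downarrow S^\ast_\vp$ on $\Omega$ and
$\tilde S_{\vp_j}\downarrow\tilde S_\vp$ on $H_0$.
\end{corollary}

\begin{proof}
The psh function $v:=\lim_jS^\ast_{\vp_j}\ge S_\vp^\ast$ satisfies $v\le\vp$ outside a pluripolar set.
If $w\in\PSH(\Omega)$ is negative and $-\infty$ on that set, then $v+\ve w\le S_\vp$ for all $\ve>0$. So $v=S_\vp^\ast$.

The function $h:=\lim_j\tilde S_{\vp_j}$ is bounded and psh on $H_0$, and $\tilde S_\vp\le h\le S_\vp^\ast$.
Moreover, $h\le\vp$ outside an $H$-polar set $P$ containing $H\setminus H_0$. By Proposition \ref{null}, there is a $\nu$-integrable
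psh function $\psi\le0$ on $\Omega$ with $\psi=-\infty$ on $P$. For $\ve>0$, we extend $h+\ve\psi$ to $H$ by the value $-\infty$.
This function is upper semicontinuous, and along a holomorphic disc it satisfies the local mean value inequality wherever it
is finite. So it belongs to $\PSH(H)$, and $h+\ve\psi\le\tilde S_\vp$, by (\ref{restr}). Thus $h=\tilde S_\vp$ almost everywhere,
and hence everywhere, on $H_0$.
\end{proof}

Together with Choquet's capacitability theorem, this leads to a counterpart of \cite[Theorem 2.2]{HN}.
Let $\Theta$ be the set of bounded lower semicontinuous functions $\theta\le0$ with compact support in $\Omega$.

\begin{theorem}\label{choquet}
For every bounded Borel function $\vp\le0$ on $\Omega$, there is a decreasing sequence $(\theta_j)$ in $\Theta$ such that
$\theta_j\ge\vp$,
\[
 S^\ast_{\theta_j}\downarrow S^\ast_\vp\ \mbox{ on }\Omega,\qquad\mbox{and}\qquad
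 \tilde S_{\theta_j}\downarrow\tilde S_\vp\ \mbox{ on }H_0 .
\]
\end{theorem}

\begin{proof}
We may assume that $\vp\ge-1$. Let $\lambda$ be Lebesgue measure on $\Omega$. For $A\subset\Omega\times[0,1]$, we define
\[
 \vp_A(x):=-\sup\bigl(\{0\}\cup\{t\colon(x,t)\in A\}\bigr),\qquad c(A):=-\int S_{\vp_A}\,d(\lambda+\nu).
\]
The integrand equals $S^\ast_{\vp_A}$ $\lambda$-a.e.\ and $\tilde S_{\vp_A}$ $\nu$-a.e.
The set function $c$ is increasing, and $A_j\uparrow A$ implies $c(A_j)\uparrow c(A)$, by Corollary \ref{decreasing}.
Let compact sets $K_j$ decrease to $K$. If $u\le\vp_K$ is psh and $\ve>0$, then the open set $\{(x,t)\colon u(x)-\ve<-t\}$
contains $K$, and hence $K_j$ for large $j$, so that $u-\ve\le\vp_{K_j}$. Therefore $c(K_j)\downarrow c(K)$.

So $c$ is a Choquet capacity. By \cite[30.13]{Ke}, the Borel set $A:=\{(x,t)\colon t\le-\vp(x)\}$ contains an increasing
sequence of compact sets $K_j$ with $c(K_j)\uparrow c(A)$. Let $\theta_j:=\vp_{K_j}$. Then $\theta_j\in\Theta$ and
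$\theta_j\ge\vp_A=\vp$. The two limit relations hold $\lambda$-a.e.\ and $\nu$-a.e., respectively.
Since all functions involved are psh, they hold everywhere.
\end{proof}

\section{Jensen measures in codimension one}

For semicontinuous functions, duality is a consequence of Edwards' theorem \cite{Ed}: if $\mathcal F$ is a convex cone of
continuous functions on a compact metric space $K$ containing the constants, $x\in K$, and $\theta$ is bounded and lower
semicontinuous on $K$, then $\sup\{u(x)\colon u\in\mathcal F,\ u\le\theta\}$ is the infimum of $\int\theta\,d\mu$ over the
probability measures $\mu$ on $K$ satisfying $u(x)\le\int u\,d\mu$ for all $u\in\mathcal F$.

\begin{proposition}\label{edwards}
If $\theta\in\Theta$, then $v_\theta=S_\theta$.
\end{proposition}

\begin{proof}
We choose $M>0$ with $M\rho\le\theta$. Let $x\in\Omega$, $0<\delta<-\rho(x)$, $K:=\{\rho\le-\delta\}$, and let $\mathcal F$ consist of
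the restrictions to $K$ of the continuous functions in $\PSH(\Omega)$. Every function in $\PSH(\Omega)$ is a decreasing limit of
continuous ones \cite[Theorem 5.5]{FN}. So the measures in Edwards' theorem are Jensen measures for $x$.

If $u\in\mathcal F$ and $u\le\theta$ on $K$, then the function which equals $(u-M\delta)\vee M\rho$ on $\{\rho<-\delta\}$ and $M\rho$
elsewhere is a psh minorant of $\theta$. Thus $v_\theta(x)\le S_\theta(x)+M\delta$, and we let $\delta\to0$.
\end{proof}

We are ready for our first main result.

\begin{theorem}\label{duality}
Let $\vp$ be a bounded Borel function on a bounded hyperconvex domain $\Omega$. Then $v_\vp=S_\vp$ outside a pluripolar set and,
for every irreducible closed complex hypersurface $H$ in $\Omega$,
\[
 v_\vp=S_\vp=\sup\{h\in\PSH(H)\colon h\le\vp\wedge S_\vp^\ast\mbox{ on }H\}\quad\mbox{q.e.\ on }H .
\]
In particular, $v_\vp$ agrees q.e.\ on $H$ with a psh function on $H_0$.
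\end{theorem}

\begin{proof}
We may assume that $\vp\le0$. With the functions $\theta_j$ of Theorem \ref{choquet}, Proposition \ref{edwards} yields
$S_\vp\le v_\vp\le v_{\theta_j}=S_{\theta_j}$. Letting $j\to\infty$, we obtain that $S_\vp\le v_\vp\le S_\vp^\ast$ on $\Omega$ and
$S_\vp\le v_\vp\le\tilde S_\vp$ on $H_0$. It remains to apply Theorem \ref{restriction}.
\end{proof}

If, for example, $\vp=-1_E$ and $E\cap H=\emptyset$, then $v_\vp=S_\vp=S_\vp^\ast$ q.e.\ on $H$.
So regularization cannot change a relative extremal function along a closed hypersurface which misses the set.

There is also a consequence for the \emph{pluripolar hull} $E^\ast$ of a pluripolar set $E\subset\C^n$, that is,
for the intersection of all sets $\{u=-\infty\}$, $u\in\PSH(\C^n)$, containing $E$.

\begin{corollary}\label{hull}
Let $E\subset\C^n$ be pluripolar, and let $H$ be an irreducible closed complex hypersurface in $\C^n$.
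If $E\cap H$ is $H$-polar, then so is $E^\ast\cap H$.
\end{corollary}

\begin{proof}
Let $B_j:=\{\|x\|<j\}$. By \cite[Theorem 2.4]{LP}, every $x\in E^\ast$ lies in some $B_j$ such that $u(x)=-\infty$ for every
negative $u\in\PSH(B_j)$ which is $-\infty$ on $E\cap B_j$. So it suffices to apply Proposition \ref{null} to $E\cap B_j$ and to each
of the countably many irreducible components of $H\cap B_j$.
\end{proof}

\section{Jensen measures in codimension two}

From now on, \emph{analytic} is meant in the sense of descriptive set theory, for which we refer to \cite{Ke}.
The $\mathbf\Sigma^1_2$-sets are the projections of coanalytic sets, and the $\mathbf\Pi^1_2$-sets are their complements.
Let $C$ be a Cantor set (to be specified later), and let $A\subset B\subset C$, where $A$ is analytic and $B$ is a
$\mathbf\Pi^1_2$-set.

Davies \cite{Da} and Preiss \cite{Pr} found compact families of measures and $G_\delta$-sets which are null for each of the measures,
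but have no uniformly small neighborhood (see also \cite{PZ}). We first make this phenomenon depend on a parameter,
and then transfer it to Jensen measures.

Let $\nat:=\{0,1,\dots\}$, $\N:=\nat^\nat$, and $\Xi:=\{0,1\}^\nat$. Let $Y\subset[0,1]$ be the ternary Cantor set, whose points we
write as $0$-$1$-sequences, and let $P(Y)$ be the compact space of probability measures on $Y$.
We identify $y\in\N$ with the point $0^{y_0}10^{y_1}1\dots$ of $Y$, so that $\N$ is a $G_\delta$-set in $Y$.
In the same way, a finite sequence $\tau$ in $\nat$ defines a finite word. Let $[\tau]$ be the clopen set of points beginning with this word,
and let $e_\tau\in Y$ be the word followed by zeros. Then $e_\tau\in[\tau']$ if and only if $\tau'$ is an initial segment of $\tau$.

\begin{lemma}\label{measures}
There is a closed set $\M\subset C\times P(Y)$ whose sections $\M_s$, $s\in C$, have the following properties.
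\begin{itemize}
\item[\rm(a)] $\mu(\N)=0$ for every $\mu\in\M_s$.
\item[\rm(b)] If $s\in B$ and $O\supset\N$ is open in $Y$, then $\mu(O)=1$ for some $\mu\in\M_s$.
\item[\rm(c)] If $s\notin B$ and $\ve>0$, there is an open set $O\supset\N$ in $Y$ with $\mu(O)\le\ve$ for all $\mu\in\M_s$.
\end{itemize}
\end{lemma}

\begin{proof}
We identify $C$ with $\{0,1\}^\nat$. There is a closed set $F_0\subset C\times\Xi\times\N$ such that $s\in B$ if and only if, for every
$\alpha\in\Xi$, there exists $\beta\in\N$ with $(s,\alpha,\beta)\in F_0$. Writing concatenation as juxtaposition, we define
\[
 F:=\{(s,1^l0\alpha,\,l\beta)\colon l\in\nat,\ (s,\alpha,\beta)\in F_0\}\cup\bigl(C\times\{1^\infty\}\times\N\bigr).
\]
This set is closed and describes $B$ in the same way. In addition, $(s,1^l0^\infty,\beta)\in F$ implies $\beta_0=l$.

Let $j,k\in\nat$. We call a sequence $\tau$ of length $j+k$ \emph{$j$-bad for $(s,\alpha)$} if there is no $(s',\alpha',\beta)\in F$
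such that $s'_i=s_i$, $\alpha'_i=\alpha_i$, and $\beta_i\le\tau_{j+i}$ for all $i<k$. For given $\tau$ and $j$, this is a clopen condition on
$(s,\alpha)$. Let $V_j(s,\alpha)$ be the union of the sets $[\tau]$, where $\tau$ is $j$-bad for $(s,\alpha)$.
Since $F$ is closed, a diagonal argument shows that, for $y\in\N$,
\begin{equation}\label{koenig}
 y\notin V_j(s,\alpha)\iff\mbox{there is $\beta$ with $(s,\alpha,\beta)\in F$ and $\beta_i\le y_{j+i}$ for all $i$}.
\end{equation}
The functions $(s,\mu)\mapsto\mu(V_j(s,\alpha))$ are lower semicontinuous. So the set
\[
 \M:=\{(s,\mu)\colon\mu(V_j(s,\alpha))\le2^{-j}\mbox{ for all }\alpha\in\Xi,\ j\in\nat\}
\]
is closed.

(a) By (\ref{koenig}), $\{y\in\N\colon y_j<l\}\subset V_j(s,1^l0^\infty)$. Letting $l\to\infty$, we see that $\mu(\N)\le2^{-j}$ for every $j$.

(c) For some $\alpha$, there is no $\beta$ with $(s,\alpha,\beta)\in F$. Then $\N\subset V_j(s,\alpha)$ for every $j$.

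(b) On the compact space $X:=\Xi\times(\nat\cup\{\infty\})$, let $f_\tau(\alpha,j):=2^j$ if $j<\infty$ and $e_\tau\in V_j(s,\alpha)$, and
$f_\tau(\alpha,j):=0$ otherwise. This function is continuous, since it is locally constant in $\alpha$ and vanishes if $j$ exceeds the length of $\tau$.
Let $\Sigma:=\{\tau\colon[\tau]\subset O\}$. We claim that, for every probability measure $\lambda$ on $X$, there is $\tau\in\Sigma$ with
$\int f_\tau\,d\lambda\le1/2$.

By the Jankov--von Neumann theorem \cite[18.1]{Ke}, there is a universally measurable map $\alpha\mapsto\beta(\alpha)$ such that
$(s,\alpha,\beta(\alpha))\in F$ for all $\alpha\in\Xi$. For $m\in\nat$, we choose $y_m$ so large that
\[
 X_m:=\{(\alpha,j)\colon j\le m,\ \beta_{m-j}(\alpha)>y_m\}
\]
satisfies $\lambda(X_m)\le4^{-m-1}$. Since $y\in O$, some initial segment $\tau$ of $y$ belongs to $\Sigma$.
If $f_\tau(\alpha,j)\ne0$, then $y\in V_j(s,\alpha)$, and hence $(\alpha,j)\in X_m$ for some $m\ge j$, by (\ref{koenig}).
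So $f_\tau\le\sum_m2^m1_{X_m}$, which proves the claim.

If no convex combination of the functions $f_\tau$, $\tau\in\Sigma$, were strictly less than $1$ on $X$, the Hahn--Banach theorem would
yield a probability measure $\lambda$ with $\int f_\tau\,d\lambda\ge1$ for all $\tau\in\Sigma$. So there is a convex combination
$\sum c_\tau f_\tau<1$. The measure having mass $c_\tau$ at $e_\tau$ belongs to $\M_s$ and is carried by $O$.
\end{proof}

Let $\sigma$ be normalized arc length on the boundary $\T$ of the unit disc $\D$. For $N\subset\T\times C$, let
$N_t:=\{\zeta\colon(\zeta,t)\in N\}$. We say that $N$ is \emph{uniformly null} if it has open neighborhoods $U$ for which $\sup_t\sigma(U_t)$
is arbitrarily small. A compact set with null sections is uniformly null: if $K$ runs through a decreasing base of compact neighborhoods,
the upper semicontinuous functions $t\mapsto\sigma(K_t)$ decrease to $0$, and they do so uniformly, by Dini's theorem.

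\begin{lemma}\label{G}
There is a $G_\delta$-set $G\subset C\times\T\times C$ whose sections $G^s\subset\T\times C$, $s\in C$, have the following properties.
\begin{itemize}
\item[\rm(a)] If $s\in A$, then $G^s_t=\T$ for some $t$.
\item[\rm(b)] If $s\notin A$, then $\sigma(G^s_t)=0$ for every $t$.
\item[\rm(c)] If $s\in B$, then $\sup_t\sigma(U_t)=1$ for every open set $U\supset G^s$.
\item[\rm(d)] If $s\notin B$, then $G^s$ is uniformly null.
\end{itemize}
\end{lemma}

\begin{proof}
We split $C$ into two nonempty clopen sets $C_0$ and $C_1$. There is a $G_\delta$-set $A'\subset C\times C_0$ with projection $A$,
and there is a continuous surjection $t\mapsto(\mu_t,\eta_t)$ from $C_1$ onto $P(Y)\times[0,1]$.
Let $C_2:=\{t\in C_1\colon\eta_t>0\}$, and let $\lambda$ be Lebesgue measure on $[0,1]$. For $t\in C_2$, let
\[
 \nu_t:=\eta_t\lambda+(1-\eta_t)\mu_t,\qquad Q_t(x):=\min\{y\in[0,1]\colon\nu_t([0,y])\ge x\},\quad0\le x\le1 .
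\]
The quantile function $Q_t$ has Lipschitz constant at most $1/\eta_t$, and $\nu_t$ depends continuously on $t$.
Hence $q(\zeta,t):=Q_t(|\arg\zeta|/\pi)$ is continuous on $\T\times C_2$. The image of $\sigma$ under $q(\cdot,t)$ is $\nu_t$. We put
\[
 G:=\{(s,\zeta,t)\colon(s,t)\in A'\}\cup\{(s,\zeta,t)\colon t\in C_2,\ \mu_t\in\M_s,\ q(\zeta,t)\in\N\}.
\]
This is a $G_\delta$-set satisfying (a). Since $\lambda(Y)=0$, (b) follows from Lemma \ref{measures}(a).

(c) Let $0<\eta<1$. The set of all $(\zeta,t)\in(\T\times C_1)\setminus U$ with $\mu_t\in\M_s$ and $\eta_t=\eta$ is compact,
and its image $L$ under $q$ does not meet $\N$. By Lemma \ref{measures}(b), there is $t\in C_1$ with $\mu_t\in\M_s$, $\eta_t=\eta$,
and $\mu_t(Y\setminus L)=1$. Then $\sigma(U_t)\ge\nu_t(Y\setminus L)=1-\eta$.

(d) We have $s\notin A$, and we may assume that the closed set $\{t\in C_1\colon\mu_t\in\M_s\}$ is not empty.
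Like every nonempty closed subset of a Cantor set, it is the image of a continuous retraction $r$ of $C$.
Let $O$ be as in Lemma \ref{measures}(c), and let $O'$ be open in $[0,1]$ with $O'\cap Y=O$ and $\lambda(O')\le\ve$. Then
$U:=\{(\zeta,t)\colon r(t)\in C_2,\ q(\zeta,r(t))\in O'\}$ is an open neighborhood of $G^s$, and $\sigma(U_t)\le\ve$ for every $t$.
\end{proof}

The circles $\T\times\{t\}$ will become boundaries of analytic discs in $\C^2$. These discs must not extend beyond their boundaries,
and so we use a lacunary series, as Levenberg, Martin and Poletsky \cite{LMP} did for a single disc. Let
\[
 a_1:=1,\qquad d_k:=ka_k,\qquad a_{k+1}:=8^kd_k,\qquad\delta_k:=e^{-a_k}\qquad(k\ge1).
\]
We now specify $C$ as the set of all sums $\sum_k\ve_k\delta_k$, $\ve_k\in\{0,1\}$. For $s,t\in C$, $z\in\ov\D$, and closed sets $F\subset C$, we define
\[
 g(z):=\sum\nolimits_k\delta_kz^{d_k},\qquad\Phi(s,z,t):=(z,\,g(z)+s+2tz),\qquad Z_F:=\Phi(F\times\ov\D\times C).
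\]
All discs $\Phi(s,\cdot,t)$, $t\in C$, have the center $p_s:=(0,s)$. Hence
\begin{equation}\label{mean}
 u(p_s)\le\int u(\Phi(s,\zeta,t))\,d\sigma(\zeta),\quad\mbox{if $u$ is psh near $Z_C$}.
\end{equation}
The map $\Phi$ is injective on $C\times\T\times C$. Indeed, if the digits of $(s,t)$ and $(s',t')$ first differ at the place $k$, then
$|s-s'+2(t-t')\zeta|\ge\delta_k-3\sum_{j>k}\delta_j>0$ for $\zeta\in\T$.

Let $\ell(p):=\log^+\|p\|$, and let $\mathcal L_0$ be the set of all $u\in\PSH(\C^2)$ with $u\le\ell$.

\begin{lemma}\label{complete}
For every closed set $F\ne\emptyset$ in $C$, there is $r_F\in\mathcal L_0$ such that $\{r_F=-\infty\}=Z_F$.
\end{lemma}

\begin{proof}
Let $g_k$ be the $k$-th partial sum of $g$, and let
\[
 r_k(z,w):=\frac1{a_{k+1}}\sum\nolimits_{(s',t')}\log|w-g_k(z)-s'-2t'z|\vee(-a_{k+1}),
\]
where $(s',t')$ runs through the (at most $4^k$) pairs of $k$-th partial sums of points in $F\times C$.
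Each logarithm is at most $d_k(\ell+2)$, so that $r_k\le2^{-k}(\ell+2)$.
At a point of $Z_F$, one of the moduli is at most $8\delta_{k+1}$, and hence $r_k\le-1/2+2^{-k}(\ell+2)$.

At a point $(z,w)\notin Z_F$, all the moduli are at least some $c\in(0,1)$ for large $k$. If $|z|\le1$, this follows from the compactness
of $Z_F$. If $|z|>1$, it follows from
\[
 |g_k(z)|\ge e^{a_k(k\log|z|-1)}-|z|^{a_k}\to\infty .
\]
So $r_k(z,w)\ge2^{-k}\log c$ for large $k$. Thus we may take $r_F:=\sum_kr_k-2$.
\end{proof}

\begin{proposition}\label{kill}
Let $N\subset C\times\T\times C$ and $s\in C$. If the section $N^s$ is uniformly null, there is $u\in\mathcal L_0$ such that
$u=-\infty$ on $\Phi(N)$ and $u(p_s)>-\infty$.
\end{proposition}

\begin{proof}
(a) Let $Z:=Z_{\{s\}}$. Adding indicators of small neighborhoods of $N^s$, we obtain a lower semicontinuous function $f\ge1$ on $\T\times C$
such that $f=\infty$ on $N^s$ and $\int f(\cdot,t)\,d\sigma\le2$ for every $t$. By uniform approximation of continuous minorants, there are
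functions $0<f_1<f_2<\dots$ converging to $f$ which are trigonometric polynomials in $\zeta$ and locally constant in $t$.
Let $h_k(\cdot,t)$ be the harmonic polynomial extending $f_k(\cdot,t)$. By Harnack's inequality, $0<h_k(z,t)\le6$ for $|z|\le1/2$. Therefore
\[
 \omega_k(z,t):=\begin{cases}\log|z|-h_k(z,t),&|z|\ge1/2,\\
 (\log|z|-h_k(z,t))\vee(-8+1/k),&|z|\le1/2,\end{cases}
\]
is continuous and subharmonic in $z\in\C$, and equals $-8+1/k$ for $|z|<e^{-8}$.
So $v_k(\Phi(s,z,t)):=\omega_k(z,t)$ defines functions $0>v_1>v_2>\dots$ on $Z$.

Each $v_k$ has a continuous psh extension to a neighborhood of $Z$. Indeed, $C$ is a finite disjoint union of clopen sets $C^i$ on which $\omega_k$
does not depend on $t$. The compact sets $\{\Phi(s,z,t)\colon e^{-9}\le|z|\le1,\ t\in C^i\}$ have disjoint neighborhoods. On each of these
we use the corresponding function of $z$, and on $\{|z|<e^{-8}\}$ the constant $-8+1/k$.

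(b) For every compact set $K\ne\emptyset$ in $\C^2\setminus Z$ and all $\ve,M>0$, there is a continuous psh function $\chi\le\ve\ell$ on $\C^2$ with
$\chi>-\ve$ on $K$ and $\chi<-M$ on $Z$. To see this, let $p\in K$ and choose $0<\ve'\le\ve$ with $\ve'(r_{\{s\}}(p)-1)>-\ve$.
A sufficiently fine regularization of $\ve'(r_{\{s\}}-1)$ by convolution has the desired properties with a neighborhood of $p$ in place of $K$.
We take the maximum of finitely many such functions.

(c) Starting with $u_0:=0$, we construct continuous psh functions $u_k$ on $\C^2$ such that
\[
 u_k=v_k\ \mbox{ on }Z\qquad\mbox{and}\qquad u_k\le u_{k-1}+2^{-k}\ell .
\]
Since $v_k<u_{k-1}$ on $Z$, there are $0<\ve\le2^{-k}$ and a bounded open set $W\supset Z$ such that $v_k$ is defined near $\ov W$ and
$v_k<u_{k-1}-\ve$ on $\ov W$. We apply (b) with $K:=\partial W$ and $M:=\max_Z(u_{k-1}-v_k)$, and we put
$u_k:=v_k\vee(u_{k-1}+\chi)$ on $W$ and $u_k:=u_{k-1}+\chi$ elsewhere.

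The functions $u_k+2^{-k}\ell$ decrease to a function $u_\infty$ which equals $\lim_kv_k$ on $Z$. Hence $u_\infty(p_s)=-8$,
$u_\infty\in\mathcal L_0$, and $u_\infty=-\infty$ on $\Phi(\{s\}\times N^s)$.

(d) Finally, $C\setminus\{s\}$ is a union of nonempty closed sets $F_j$, $j\ge1$, and $p_s\notin Z_{F_j}$. For sufficiently small $c_j>0$, the function
$u:=u_\infty/2+\sum_jc_jr_{F_j}$ has the required properties.
\end{proof}

This brings us to our second main result.

\begin{theorem}\label{universal}
Let $A\subset B\subset C$, where $A$ is analytic and $B$ is a $\mathbf\Pi^1_2$-set. There is a bounded pluripolar $G_\delta$-set
$E\subset Z_C\cap(\T\times\C)$ such that, for every $s\in C$, the following holds.
\begin{itemize}
\item[\rm(a)] If $s\in A$, there is a probability measure $\mu$ on $E$ with $u(p_s)\le\int u\,d\mu$ for every $u$ which is psh near $Z_C$.
\item[\rm(b)] If $s\notin A$ and $K\subset E$ is compact, some $u\in\mathcal L_0$ is $-\infty$ on $K$ and finite at $p_s$.
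\item[\rm(c)] If $s\in B$, then $u(p_s)\le\sup_Eu$ for every $u$ which is psh near $Z_C$.
\item[\rm(d)] If $s\notin B$, some $u\in\mathcal L_0$ is $-\infty$ on $E$ and finite at $p_s$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E:=\Phi(G)$. Since $\Phi$ maps $C\times\T\times C$ homeomorphically onto a compact set, $E$ is a $G_\delta$-set.
It is pluripolar, by Lemma \ref{complete}. Statement (a) follows from Lemma \ref{G}(a) and (\ref{mean}), and (d) follows from Lemma \ref{G}(d)
and Proposition \ref{kill}. In (b), $K=\Phi(N)$ for a compact set $N\subset G$. By Lemma \ref{G}(b), the compact set $N^s$ is uniformly null,
and Proposition \ref{kill} applies again.

To prove (c), let $c>\sup_Eu$ be real. The set $U:=\{(\zeta,t)\colon u(\Phi(s,\zeta,t))<c\}$ is open and contains $G^s$.
Since $u$ is upper bounded on $Z_C$, (\ref{mean}) and Lemma \ref{G}(c) imply that $u(p_s)\le c$.
\end{proof}

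Let $\Omega$ now be any bounded domain in $\C^n$, $n\ge2$. After a translation and a dilation, it contains all points $(p,y)$ with $p\in Z_C$,
$y\in\C^{n-2}$, and $\|y\|\le1$.

\begin{corollary}\label{failure}
The function $\vp:=-1_{E\times\C^{n-2}}$ on $\Omega$ satisfies
\[
 v_\vp(p_s,y)=-1_A(s)\quad\mbox{and}\quad S_\vp(p_s,y)=-1_B(s),\qquad s\in C,\ \|y\|\le1 .
\]
In particular, $v_\vp$ need not be Borel measurable, and $S_\vp<v_\vp$ may hold on a nonempty open part of a complex affine subspace of codimension two.
\end{corollary}

\begin{proof}
By (a), $v_\vp(p_s,y)=-1$ if $s\in A$. If $s\notin A$, then (b) and inner regularity show that no Jensen measure for $(p_s,y)$ charges $E\times\C^{n-2}$.
By (c), $S_\vp(p_s,y)=-1$ if $s\in B$. If $s\notin B$, we regard the function $u$ in (d) as a function on $\C^n$. Then $\ve(u-\sup_\Omega u)\le\vp$
on $\Omega$ for every $\ve>0$, and so $S_\vp(p_s,y)=0$.
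\end{proof}

For $E\subset\C^n$, let $V_E$ be the Siciak--Zaharjuta extremal function, that is, the supremum of all $u\in\PSH(\C^n)$ such that $u\le0$ on $E$ and
$u-\log^+\|\cdot\|$ is upper bounded.

\begin{corollary}\label{zfc}
For $n\ge2$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every $\mathbf\Sigma^1_2$-set of real numbers is Lebesgue measurable.
\item[\rm(ii)] $S_\vp$ is universally measurable for every bounded Borel function $\vp$ on $\Omega$.
\item[\rm(iii)] $V_E$ is universally measurable for every $G_\delta$-set $E\subset\C^n$.
\item[\rm(iv)] $E^\ast$ is universally measurable for every pluripolar $G_\delta$-set $E\subset\C^n$.
\end{itemize}
If ZFC is consistent, they can be neither proved nor refuted in ZFC.
\end{corollary}

\begin{proof}
By the isomorphism theorem for measures \cite[17.41]{Ke}, (i) means that all $\mathbf\Sigma^1_2$-sets in Polish spaces are universally measurable.
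With the topology of $L^1_{\rm loc}$, the space $\PSH(\Omega)$ is Polish. The map $(u,x)\mapsto u(x)$ is Borel measurable, being a limit of means on balls.
So the set of all $u\le\vp$ is coanalytic, and $\{S_\vp>t\}$ is a $\mathbf\Sigma^1_2$-set for every real $t$.
The same argument applies to $\{V_E>t\}$ and to $\C^n\setminus E^\ast$. Hence (i) implies (ii), (iii), and (iv).

If (i) fails, some $\mathbf\Pi^1_2$-set $B\subset C$ is not universally measurable. Let $E$ be given by Theorem \ref{universal} with $A:=\emptyset$.
Then (ii) fails, by Corollary \ref{failure}. Let $E':=E\times\{0\}\subset\C^n$. By (c) and (d), $(p_s,0)$ belongs to the pluripolar hull of $E'$
if and only if $s\in B$. Moreover, $V_{E'}(p_s,0)$ is $0$ for $s\in B$ and $\infty$ for $s\notin B$. So (iii) and (iv) fail.

Finally, (i) is false in G\"odel's constructible universe, and it is true under Martin's axiom with $2^{\aleph_0}>\aleph_1$
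(see \cite[Chapters 25 and 26]{Je}).
\end{proof}

A set $E$ with $0\in\ov E\setminus E$ is \emph{plurithin} at $0$ if $\limsup_{E\ni p\to0}u(p)<u(0)$ for some $u$ which is psh near $0$.
Sets with $0\notin\ov E$ are plurithin at $0$ by convention. In the plane, Wiener's test decides thinness by the capacities of the parts of $E$
in a sequence of annuli. In $\C^2$, no choice of capacities and no substitute for the annuli can do this.

\begin{corollary}\label{wiener}
There is a $G_\delta$-set $E\subset\C^2\setminus\{0\}$ which is not plurithin at $0$, although each of its $\sigma$-compact subsets is.
Consequently, for any Choquet capacities $c_j$ on $\C^2$ and any Borel sets $D_j$, $j\in\nat$, there is a Borel set $F$ which is plurithin at $0$ and
satisfies $c_j(F\cap D_j)=c_j(E\cap D_j)$ for all $j$.
\end{corollary}

\begin{proof}
Let $E_0$ be given by Theorem \ref{universal} with $A:=\emptyset$ and $B:=C$, and note that $p_0=0$. Since $2^{-k}E_0\subset\{|z|=2^{-k}\}$,
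the union $E$ of the sets $2^{-k}E_0$, $k\in\nat$, is a $G_\delta$-set. If $u$ is psh near $0$, then $u(0)\le\sup_{2^{-k}E_0}u$ for large $k$, by (c).
So $E$ is not plurithin at $0$.

A $\sigma$-compact set $F\subset E$ is a countable union of compact subsets of the sets $2^{-k}E_0$. A weighted sum of dilates of the functions in (b)
is psh, equal to $-\infty$ on $F$, and finite at $0$. So $F$ is plurithin at $0$. By Choquet's theorem, each set $E\cap D_j$ contains a $\sigma$-compact
set $F_j$ with $c_j(F_j)=c_j(E\cap D_j)$, and we take $F:=\bigcup_jF_j$.
\end{proof}

\begin{remarks}{\rm
1. The assumptions on $A$ and $B$ in Corollary \ref{failure} are necessary for the existence of a Borel function $\vp$ with the stated envelopes.
For $B$, see the proof of Corollary \ref{zfc}. For $A$, note that the pairs $(x,\mu)$ such that $\mu$ is a Jensen measure for $x$ supported by a given
compact set form a closed set if $\Omega$ is pseudoconvex, since continuous test functions suffice. So, in this case, the sets $\{v_\vp<t\}$ are
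analytic, as in \cite{CR}. The inclusion $A\subset B$ follows from $S_\vp\le v_\vp$.

2. In Sections 2 and 3, the hypersurface has to be closed in $\Omega$. Proposition \ref{null} is false for a small disc $H$ in a complex line in $\C^2$,
as a larger concentric circle $N$ shows. We do not know whether the equality $v_\vp=S_\vp$ holds q.e.\ on every locally closed hypersurface.

3. The same threshold appears in recent work of Do and Pham \cite{DP} on a different problem: all finite measures on a proper closed complex subvariety
of a bounded hyperconvex domain are Monge--Amp\`ere measures if and only if its codimension is at least two.
}\end{remarks}

\begin{thebibliography}{99}

\bibitem{BT} E.\,Bedford and B.A.\,Taylor.
\newblock A new capacity for plurisubharmonic functions.
\newblock {\em Acta Math.}, 149:1--40, 1982.

\bibitem{CR} B.J.\,Cole and T.J.\,Ransford.
\newblock Subharmonicity without upper semicontinuity.
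\newblock {\em J. Funct. Anal.}, 147:420--442, 1997.

\bibitem{CGZ} D.\,Coman, V.\,Guedj, and A.\,Zeriahi.
\newblock Extension of plurisubharmonic functions with growth control.
\newblock {\em J. Reine Angew. Math.}, 676:33--49, 2013.

\bibitem{Da} R.O.\,Davies.
\newblock A non-Prokhorov space.
\newblock {\em Bull. London Math. Soc.}, 3:341--342, 1971.

\bibitem{De} J.-P.\,Demailly.
\newblock {\em Complex Analytic and Differential Geometry}.
\newblock Institut Fourier, Grenoble, 2012.

\bibitem{DP} T.D.\,Do and H.H.\,Pham.
\newblock Monge--Amp\`ere measures on analytic sets.
\newblock arXiv:2612.21615, 2026.

\bibitem{ES} A.\,Edigarian and R.\,Sigurdsson.
\newblock The relative extremal function for Borel sets in complex manifolds.
\newblock arXiv:math/0607313, 2006.

\bibitem{Ed} D.A.\,Edwards.
\newblock Choquet boundary theory for certain spaces of lower semicontinuous functions.
\newblock In {\em Function Algebras}, 300--309. Scott-Foresman, Chicago, 1966.

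\bibitem{FN} J.E.\,Forn\ae ss and R.\,Narasimhan.
\newblock The Levi problem on complex spaces with singularities.
\newblock {\em Math. Ann.}, 248:47--72, 1980.

\bibitem{GPP} N.G.\,Gogus, T.L.\,Perkins, and E.A.\,Poletsky.
\newblock Non-compact versions of Edwards' theorem.
\newblock arXiv:1012.3973, 2010.

\bibitem{HN} W.\,Hansen and I.\,Netuka.
\newblock Reduced functions and Jensen measures.
\newblock arXiv preprint, November 2016.

\bibitem{Je} T.\,Jech.
\newblock {\em Set Theory}. Third edition.
\newblock Springer, Berlin, 2003.

\bibitem{Ke} A.S.\,Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, New York, 1995.

\bibitem{Kl} M.\,Klimek.
\newblock {\em Pluripotential Theory}.
\newblock Oxford University Press, Oxford, 1991.

\bibitem{LMP} N.\,Levenberg, G.\,Martin, and E.A.\,Poletsky.
\newblock Analytic disks and pluripolar sets.
\newblock {\em Indiana Univ. Math. J.}, 41:515--532, 1992.

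\bibitem{LP} N.\,Levenberg and E.A.\,Poletsky.
\newblock Pluripolar hulls.
\newblock {\em Michigan Math. J.}, 46:151--162, 1999.

\bibitem{NW} M.\,Nilsson and F.\,Wikstr\"om.
\newblock Variations on a theorem by Edwards.
\newblock arXiv:2309.12762, 2023.

\bibitem{PZ} R.\,Pol and P.\,Zakrzewski.
\newblock On Mazurkiewicz's sets, thin $\sigma$-ideals of compact sets and the space of probability measures on the rationals.
\newblock arXiv:1912.04214, 2019.

\bibitem{Po} E.A.\,Poletsky.
\newblock Holomorphic currents.
\newblock {\em Indiana Univ. Math. J.}, 42:85--144, 1993.

\bibitem{Pr} D.\,Preiss.
\newblock Metric spaces in which Prohorov's theorem is not valid.
\newblock {\em Z. Wahrscheinlichkeitstheorie Verw. Gebiete}, 27:109--116, 1973.

\bibitem{Xi} Y.\,Xing.
\newblock Continuity of the complex Monge--Amp\`ere operator.
\newblock {\em Proc. Amer. Math. Soc.}, 124:457--467, 1996.

\end{thebibliography}
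\end{document}
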